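\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{The Closing Lemma for Bi-Lipschitz Homeomorphisms}
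\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1967, C. Pugh proved that a nonwandering point of a $C^1$ diffeomorphism of a closed manifold can be made periodic by a $C^1$-small perturbation. Closing lemmas are also known in the uniform, H\"older and Sobolev topologies. We will show that the closing lemma is false in the Lipschitz topology, which lies between these and the $C^1$ topology. On every closed manifold of dimension at least two, we construct a bi-Lipschitz homeomorphism with a minimal Cantor set near which no Lipschitz-small perturbation has a periodic point. We will also prove that this failure is never robust: the closing lemma holds for a dense set of bi-Lipschitz homeomorphisms. Finally, we will deduce that the periodic points of a generic bi-Lipschitz homeomorphism approximate every point in the support of every invariant probability measure.
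\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of a closed manifold $M$. Recall that $x \in M$ is {\em nonwandering} if every neighborhood $U$ of $x$ meets $f^k(U)$ for some $k \geq 1$. The {\em closing problem} asks whether a periodic point can then be created near $x$ by a small perturbation of $f$. Pugh \cite{Pug67a,Pug67b} gave a positive answer for $C^1$ diffeomorphisms and the $C^1$ topology; see also \cite{Mai86,PugRob83}. He deduced the {\em general density theorem}, according to which the periodic points of a $C^1$-generic diffeomorphism are dense in its nonwandering set. The case of higher differentiability is the tenth problem in Smale's list \cite{Sma98}. There the answer is positive for Hamiltonian diffeomorphisms of surfaces \cite{AsaIri16}, and there are counterexamples for flows on the punctured torus \cite{Gut87} and for Hamiltonian flows \cite{Her91}. A survey of the subject can be found in \cite{AnoZhu12}.

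\smallskip
Below $C^1$, the known closing lemmas begin with the uniform topology, where the result is elementary. De Faria, Hazard and Tresser \cite{FarHazTre21} proved a closing lemma in the $\alpha$-H\"older topology, for every $\alpha < 1$ and every map in the closure of the bi-Lipschitz homeomorphisms. They also proved one for bi-Sobolev homeomorphisms with finite exponents. Azevedo, Azevedo, Bessa and Torres \cite{AABT21} obtained a closing lemma and a planar general density theorem for Sobolev maps. These results do not cover the common endpoint of the two scales, which is given by the {\em Lipschitz norm}
$$
\|\psi\|_{\Lip} = \|\psi\|_\infty + \Lip(\psi), \qquad
\Lip(\psi) = \sup_{x \neq y} \frac{|\psi(x)-\psi(y)|}{|x-y|}.
$$
This is the customary norm in the perturbation theory of hyperbolic maps \cite{Pug69}, and on $C^1$ maps it induces the $C^1$ topology. Neither of the two usual methods applies to it. A single push of size $r$, supported in a ball of radius comparable to $r$, is small in the H\"older and Sobolev norms but not in the Lipschitz norm. Pugh's method spreads the push over many iterates, but it requires $f$ to be almost linear at small scales. To our knowledge, the Lipschitz case has remained undecided.

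\smallskip
Let $\cH(M)$ be the space of bi-Lipschitz homeomorphisms of $M$ with the distance $\|f-g\|_{\Lip}$. We call $x$ {\em closable} for $f \in \cH(M)$ if, for every neighborhood $U$ of $x$, there are maps in $\cH(M)$ arbitrarily close to $f$ with a periodic point in $U$. In Section~\ref{Counter} we will answer the Lipschitz closing problem in the negative:
{\it If $\dim M \geq 2$, then some $f \in \cH(M)$ has a minimal Cantor set $X$ with a neighborhood in which no Lipschitz map close to $f$ has a periodic point.}
Thus every point of $X$ is recurrent, and none is closable. The perturbations are not required to be invertible or to have small support. The bound on the dimension is sharp.

\smallskip
The example starts from a Denjoy homeomorphism of the circle \cite{Den32}. We extend it to a cylinder so that every point outside the Cantor set moves upwards. A perturbation can only keep an orbit near the Cantor set by pushing downwards. We then change coordinates by infinitely many nested twists, after which ``downwards'' points in three different directions near every point of the Cantor set and at every scale. A perturbation with a small Lipschitz constant cannot push in all of them.

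\smallskip
In Section~\ref{Dense} we will prove a result in the opposite direction:
{\it The maps all of whose nonwandering points are closable form a dense subset of $\cH(M)$.}
From it we will obtain a general density theorem for supports of measures:
{\it For a generic $f \in \cH(M)$, the closure of the set of periodic points contains the support of every invariant probability measure.}
We do not know whether these supports can be replaced by the whole nonwandering set.

\smallskip
The positive results retain from \cite{Pug67a} the idea of selecting a return and spreading the push, and Lemma~\ref{Linear} is a variant, stable under errors, of the linear algebra in \cite{Mai86,Pug67a,PugRob83}. Differentiability is replaced by quantitative differentiation, which goes back to Dorronsoro \cite{Dor85} (see also \cite{DavSem93}). We combine it with random perturbations, in the spirit of \cite{HunSauYor92}.

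\section{Preliminaries}

Throughout, $M$ is a closed connected smooth manifold of dimension $n$, embedded in a Euclidean space $\E$. Distances in $M$ are measured in $\E$, and $B(x,r)$ is an open ball of $M$. Letters $C$ and $c$ without subscripts stand for positive constants whose values may change.

\smallskip
Composition on the left with a fixed smooth map is continuous for the Lipschitz norm. Hence the topology of $\cH(M)$ does not depend on the embedding and can be read in charts. If $f \in \cH(M)$ and $g : M \to M$ satisfies $\Lip(g-f) < 1/\Lip(f^{-1})$, then $g$ is a bi-Lipschitz embedding, and it is onto by invariance of domain. So $\cH(M)$ is open in the complete metric space of Lipschitz self-maps of $M$, and it is a Baire space. A property is {\em generic} if it holds on a residual set. A map is {\em $L$-bi-Lipschitz} if it and its inverse are $L$-Lipschitz.

\smallskip
Bump functions give the following {\em pushing principle}: {\it if $\delta$ is small, $B(x_1,r_1),\dots,B(x_N,r_N)$ are disjoint small balls and $|x'_s - x_s| \leq \delta r_s$, then there is a smooth diffeomorphism $\varphi$, equal to the identity outside the balls, with $\varphi(x_s) = x'_s$ and $\|\varphi - \id\|_{\Lip} \leq C\delta$.} Here $C$ depends only on $M$. Note also that
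$\|\varphi \circ g - g\|_{\Lip} \leq (1+\Lip(g))\|\varphi - \id\|_{\Lip}$.

\smallskip
Let $\T = \R/\Z$ and $\alpha = (\sqrt5-1)/2$. Since $\alpha$ has bounded type, any $N \geq 2$ consecutive points of an orbit of the rotation by $\alpha$ divide $\T$ into arcs with lengths between $c/N$ and $C/N$. Put $\ell_k = \ell_0 (1+|k|)^{-2}$, with $\sum_{k \in \Z} \ell_k = 1$. Denjoy's construction (see \cite[Section~12.2]{KatHas95}) replaces each point $k\alpha$ by an interval of length $\ell_k$. It yields:
\begin{itemize}
\item a Cantor set $K \subset \T$ of measure zero, whose gaps $I_k$ have lengths $\ell_k$;
\item a monotone map $\pi : \T \to \T$ that collapses $\overline{I_k}$ to $k\alpha$ and is otherwise injective;
\item a homeomorphism $D$ of $\T$ that maps $I_k$ affinely onto $I_{k+1}$ and satisfies $\pi \circ D = \pi + \alpha$.
\end{itemize}
The map $D|_K$ is minimal. Since $K$ has measure zero, $D$ is $4$-bi-Lipschitz.

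\smallskip
We regard $\T$ as the real axis of the flat cylinder $Z = \C/\Z$. For $z,z' \in Z$ we write $|z-z'|$ for their distance. If it is less than $1/2$, then $z - z'$ denotes the shortest representative of the difference in $\C$.

\section{Recurrent points that cannot be closed}\label{Counter}

\begin{theorem}\label{Main}
Suppose that $n \geq 2$. There exist $f \in \cH(M)$, an invariant Cantor set $X$ on which $f$ is minimal, an open set $U \supset X$ and $\eps > 0$ such that every map $g : M \to M$ with $\|g-f\|_{\Lip} < \eps$ has the following properties:
\begin{itemize}
\item[\rm (a)] If $\Lambda \subset U$ is nonempty and compact and $g(\Lambda) = \Lambda$, then $g|_\Lambda$ is topologically conjugate to $f|_X$.
\item[\rm (b)] $g$ has no periodic point in $U$.
\end{itemize}
Moreover, $f$ can be taken equal to the identity outside any given ball.
\end{theorem}

We first describe the geometry of $K$. An {\em $N$-block} is a connected component of $\T \setminus \bigcup_{|k| \leq N} I_k$.

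\begin{lemma}\label{Blocks}
There is $C_0 \geq 2$ such that the following facts hold for every $N \in \N$ and every $N$-block $J$:
\begin{itemize}
\item[\rm (a)] $J$ has length at most $C_0N^{-2}$, and its distance from any other $N$-block is at least $N^{-2}/C_0$.
\item[\rm (b)] Some point of $J \cap K$ is at distance at least $N^{-2}/C_0$ from both ends of $J$.
\item[\rm (c)] If $N' \geq C_0N$, then $J$ contains at least three $N'$-blocks and, for each $y \in K$, one of the points $y, Dy, \dots, D^{N'}y$.
\end{itemize}
\end{lemma}

\begin{proof}
The arc $\pi(J)$ has length between $c/N$ and $C/N$. The length of $J$ is the sum of the $\ell_k$ for which $k\alpha$ is interior to $\pi(J)$. These indices satisfy $|k| > N$, and any two of them differ by at least $cN$. So the sum is at most $CN^{-2}$. Distinct blocks are separated by gaps of length at least $\ell_N$, and (a) follows. The first and the last third of $\pi(J)$ each contain an interior point $k\alpha$ with $|k| \leq CN$. Hence a point of $K$ over the midpoint of $\pi(J)$ satisfies (b). Finally, $N'$ consecutive points of an orbit of the rotation are $C/N'$-dense, which gives (c).
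\end{proof}

The next lemma says that a pseudo-orbit which stays near $K$ cannot avoid any part of $K$.

\begin{lemma}\label{Visits}
There is $C_1 > 0$ with the following property. If $b > 0$ is small enough and $(\theta_i)_{i \geq 0}$ is a sequence in $\T$ with
$$
\dist(\theta_i,K) \leq b \quad \text{and} \quad |\theta_{i+1} - D\theta_i| \leq b \qquad (i \geq 0),
$$
then every point of $K$ is within $C_1b$ of some $\theta_i$.
\end{lemma}

\begin{proof}
Choose $y_i \in K$ with $|y_i - \theta_i| \leq b$, so that $|y_{i+1} - Dy_i| \leq 6b$. Let $N$ be the largest integer with $\ell_{2N} > 6b$. Then $N^{-2} \leq Cb$. For $y,y' \in K$, write $y \sim_{r,s} y'$ if they lie in the same component of $\T \setminus \bigcup_{r \leq k \leq s} I_k$. This relation implies $Dy \sim_{r+1,s+1} Dy'$. Moreover, $Dy_i \sim_{-2N,2N} y_{i+1}$, because the short arc between these two points cannot contain a gap longer than $6b$. By induction,
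$$
D^iy_0 \sim_{-2N+i,\,2N} y_i \qquad (0 \leq i \leq N).
$$
In particular, $D^iy_0$ and $y_i$ belong to the same $N$-block. By Lemma~\ref{Blocks}(c), every $\lfloor N/C_0 \rfloor$-block contains some $y_i$. These blocks cover $K$ and have lengths at most $Cb$.
\end{proof}

We now build the change of coordinates. Let $\omega = e^{2\pi i/3}$.

\begin{lemma}\label{Twist}
There are $L \geq 1$ and $C_2 > 0$ such that, for every sufficiently large integer $Q$, there is an $L$-bi-Lipschitz homeomorphism $H$ of $Z$, equal to the identity on $\{|\im z| \geq 1/2\}$, with the following property. Put $\rho_j = Q^{-2j}$. If $j \geq 3$ and $J$ is a $Q^{j-2}$-block, then there are $p_0,p_1,p_2 \in J \cap K$ and $u \in \C$, with $|u| = 1$, such that
\begin{equation}\label{three}
|H(z) - H(z') - u\omega^k(z-z')| \leq C_2\rho_{j+1}
\end{equation}
whenever $k \in \{0,1,2\}$ and $z,z'$ are within $\rho_{j-1}/(2C_0)$ of $p_k$.
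\end{lemma}

\begin{proof}
The $Q^j$-blocks, $j \geq 1$, will be called blocks of {\em level} $j$. For such a block $J$, let $E_J \subset E'_J$ be the closed discs centered at the midpoint of $J$ with radii
$$
\frac{|J|}{2} + \frac{\rho_j}{6C_0} \qquad \text{and} \qquad \frac{|J|}{2} + \frac{\rho_j}{3C_0},
$$
and let $R_J$ be the closed ring between their boundaries. For large $Q$, all these discs are embedded in $\{|\im z| < 1/2\}$. By Lemma~\ref{Blocks}(a), the discs $E'_J$ of level $j$ are pairwise disjoint and have diameters at most $2C_0\rho_j$. If $J' \subset J$ has a higher level than $J$, then $E'_{J'}$ lies in the interior of $E_J$. Consequently, all the rings are pairwise disjoint.

For $j \geq 2$, call the first block of level $j$ inside each block of level $j-1$ {\em positive}, and the last one {\em negative}. All remaining blocks are {\em neutral}. Define a homeomorphism $T_j$ as follows. If $J$ is a positive (negative) block of level $j$, then $T_j$ rotates $E_J$ about its center by $2\pi/3$ (by $-2\pi/3$). On $R_J$ it rotates each concentric circle, by an angle that is affine in the radius and vanishes on $\partial E'_J$. Elsewhere $T_j$ is the identity. In particular, $T_1 = \id$. The ratio of the radius of a ring to its width is bounded in terms of $C_0$. Hence $T_j$ is $L$-bi-Lipschitz for some $L$ independent of $j$ and $Q$, and it is a local isometry outside the rings of level $j$.

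Let $H_j = T_1 \circ \cdots \circ T_j$. The map $T_j$ fixes pointwise the rings of levels below $j$. Therefore, when $H_j(z)$ is computed, the factor $T_i$ is evaluated in a ring of level $i$ if and only if $z$ itself lies in such a ring. This happens for at most one $i$, and the other factors act as local isometries. As $Z$ is a length space, $H_j$ is $L$-bi-Lipschitz. Since $T_j$ moves points by at most $2C_0\rho_j$, the maps $H_j$ converge uniformly to an $L$-bi-Lipschitz homeomorphism $H$, and
\begin{equation}\label{tail}
|H(z) - H_j(z)| \leq 4LC_0\rho_{j+1} \qquad (z \in Z).
\end{equation}

Let $J$ have level $j-2$. By Lemma~\ref{Blocks}(c), it contains a neutral block $J_0$, a positive block $J_1$ and a negative block $J_2$ of level $j-1$. Choose $p_k \in J_k$ according to Lemma~\ref{Blocks}(b), and let $W_k \subset E_{J_k}$ be the closed disc of radius $\rho_{j-1}/(2C_0)$ about $p_k$. Inside $E_{J_k}$, the support of $T_j$ lies within $2C_0\rho_j$ of the ends of $J_k$. So $T_j$ is the identity on $W_k$ if $Q > 2C_0$. Next, $T_{j-1}$ acts on $W_k$ as a rigid motion with linear part $\omega^k$, and its image lies in $E_J$. Finally, by induction on the level, $H_{j-2}$ acts on $E_J$ as a rigid motion. Let $u$ be its linear part. Then $H_j(z) - H_j(z') = u\omega^k(z-z')$ on $W_k$, and (\ref{tail}) gives (\ref{three}) with $C_2 = 8LC_0$.
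\end{proof}

Put $C_3 = (C_1+3)L$. We fix $Q \geq \max\{2C_0C_3,10C_2\}$, large enough for Lemma~\ref{Twist}, and the corresponding map $H$. Let $A = 20L+1$, and let $\beta(v) = Av$ for $v \geq 0$ and $\beta(v) = v/A$ for $v \leq 0$. Define
$$
F(\theta + iv) = D\theta + i\big(\beta(v) + A\dist(\theta,K)\big)
\qquad \text{and} \qquad f_0 = H \circ F \circ H^{-1}.
$$
Both maps are bi-Lipschitz homeomorphisms of $Z$, and $f_0$ is minimal on the Cantor set $H(K)$.

\begin{proposition}\label{Rigid}
There is $\eps_0 > 0$ with the following property. Let $\Lambda \subset Z$ be nonempty and compact, and let $g$ map $\Lambda$ onto itself. If $e = g - f_0$ satisfies $\|e\|_\infty \leq \eps_0$ and $\Lip(e) \leq \eps_0$ on $\Lambda$, then $\Lambda = H(K)$ and $e = 0$.
\end{proposition}

\begin{proof}
Put $\Delta = \|e\|_\infty$, $\Gamma = H^{-1}(\Lambda)$ and $G = H^{-1} \circ g \circ H$. Then $G(\Gamma) = \Gamma$ and $|Gz - Fz| \leq L\Delta$ on $\Gamma$. Let $v_+$ and $v_-$ be the least nonnegative numbers such that $-v_- \leq \im z \leq v_+$ on $\Gamma$. If $v_+ > 0$, then applying $G$ to a highest point of $\Gamma$ gives $v_+ \geq Av_+ - L\Delta$. If $v_- > 0$, then writing a lowest point as $Gz$ gives $-v_- \geq -v_-/A - L\Delta$. Hence
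$$
v_+ \leq \frac{\Delta}{20} \qquad \text{and} \qquad \frac{v_-}{A} \leq \frac{\Delta}{20}.
$$
For every $z = \theta + iv \in \Gamma$, it follows that
\begin{equation}\label{up}
A\dist(\theta,K) + \im(Gz - Fz) = \im Gz - \beta(v) \leq \frac{\Delta}{10}.
\end{equation}
In particular, $\dist(\theta,K) \leq \Delta$. Since $|v| \leq 2L\Delta$, the set $\Gamma$ lies within $3L\Delta$ of $K$. If $\Delta = 0$, then $\Gamma = K$ by minimality, and we are done.

Assume that $\Delta > 0$. The real parts of any $G$-orbit satisfy the hypothesis of Lemma~\ref{Visits} with $b = L\Delta$. As $G$ is onto, for every $p \in K$ there is $z \in \Gamma$ with
\begin{equation}\label{near}
|Gz - p| \leq C_3\Delta \qquad \text{and} \qquad |Fz - p| \leq C_3\Delta.
\end{equation}
Let $j$ be such that $\rho_j/Q \leq \Delta < Q\rho_j$. Then $j \geq 3$ if $\eps_0$ is small, and the choice of $Q$ gives
\begin{equation}\label{scales}
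C_2\rho_{j+1} \leq \frac{\Delta}{10}, \qquad
C_3\Delta \leq \frac{\rho_{j-1}}{2C_0}, \qquad
\rho_{j-2} \leq Q^5\Delta.
\end{equation}

Take $x \in \Lambda$ with $|e(x)| = \Delta$. The point $H^{-1}(gx)$ is within $3L\Delta$ of a $Q^{j-2}$-block $J$. Let $p_0,p_1,p_2$ and $u$ be given by Lemma~\ref{Twist} for this block. The three numbers $e(x)/(u\omega^k)$ are equally spaced on the circle of radius $\Delta$. So we can choose $k$ with
$$
\im \frac{e(x)}{u\omega^k} \geq \frac{\Delta}{2}.
$$
Let $z$ satisfy (\ref{near}) with $p = p_k$, and put $x' = H(z)$. Then $e(x') = H(Gz) - H(Fz)$. By (\ref{three}), (\ref{scales}) and (\ref{up}),
$$
\im \frac{e(x')}{u\omega^k} \leq \im(Gz - Fz) + \frac{\Delta}{10} \leq \frac{\Delta}{5}.
$$
Thus $|e(x) - e(x')| \geq 3\Delta/10$. On the other hand,
$$
|f_0x - f_0x'| \leq 2\Delta + |gx - gx'| \leq 2\Delta + L(3L + C_0Q^5 + C_3)\Delta.
$$
Hence $|x - x'| \leq C_4\Delta$, where $C_4$ does not depend on $\Lambda$ or $g$. We conclude that $\Lip(e) \geq 3/(10C_4)$, which is impossible for small $\eps_0$.
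\end{proof}

\noindent{\it Proof of Theorem~\ref{Main}.}
Any ball of $M$ contains an open set diffeomorphic to $Y = Z \times \R^{n-2}$, and we work in these coordinates. Let $P$ be the closed unit ball of $\R^{n-2}$, which is a point if $n = 2$. Fix $L' \geq \max\{1,\Lip(f_0^{-1})\}$ and put $\lambda = 1/(2L')$.

Let $\gamma_\theta$ be the increasing homeomorphism of $\R$ that equals $\beta + A\dist(\theta,K)$ on $[-1,1]$, is the identity outside $(-2,4A)$, sends $3A$ to $2A$, and is affine on $[-2,-1]$, $[1,3A]$ and $[3A,4A]$. Let $\kappa$ be a radial bi-Lipschitz homeomorphism of $\R^{n-2}$ that equals $\lambda \id$ on $P$ and the identity outside $2P$. Let $\widetilde D$ be a lift of $D$. Take a smooth compactly supported $\chi : \R \times \R^{n-2} \to [0,1]$ with $\chi = 1$ on $[-2,4A] \times P$. Define $\widehat F$ by applying, in this order, the maps
\begin{align*}
(\theta,v,w) &\mapsto \big(\theta,\ v + \chi(0,w)(\gamma_\theta(v) - v),\ w\big),\\
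(\theta,v,w) &\mapsto \big(\theta + \chi(v,w)(\widetilde D\theta - \theta),\ v,\ w\big),\\
(\theta,v,w) &\mapsto \big(\theta,\ v,\ w + \chi(v,0)(\kappa(w) - w)\big).
\end{align*}
Each of them changes one variable by a convex combination of increasing bi-Lipschitz homeomorphisms (along rays, in the third case), with Lipschitz dependence on the other variables. So $\widehat F$ is a compactly supported bi-Lipschitz homeomorphism of $Y$. Let
$$
f = (H \times \id) \circ \widehat F \circ (H \times \id)^{-1},
$$
extended to $M$ by the identity. Then $f(z,w) = (f_0z,\lambda w)$ on $N_0 = \{|\im z| \leq 1\} \times P$, and $f$ maps each of the compact sets
$$
N_- = \{-1 \leq \im z \leq 3A\} \times P, \qquad N_+ = \{1 \leq \im z \leq 3A\} \times P
$$
into its interior. Let $U$ be the interior of $N_0$ and let $X = H(K) \times \{0\}$.

If $g$ is close enough to $f$, then it also maps $N_-$ and $N_+$ into their interiors. Moreover, on $N_0$ we have
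$$
g(z,w) = \big(f_0z + e_1(z,w),\ \lambda w + e_2(z,w)\big),
$$
where $e_1$ and $e_2$ have Lipschitz norms at most $\eps' = \min\{1/(8L'),\eps_0/2\}$ for the distance $|z-z'| + |w-w'|$.

\smallskip\noindent
(a): Given two points $(z,w),(z',w') \in \Lambda$, put $a = |z-z'|$ and $a' = |w-w'|$. Choose preimages of these points in $\Lambda$, and let $a_1,a'_1$ be the corresponding numbers. Then
$$
a \geq a_1/L' - \eps'(a_1+a'_1) \qquad \text{and} \qquad a' \leq \lambda a'_1 + \eps'(a_1+a'_1).
$$
If $a'_1 \leq a_1$, these inequalities give $a' \leq a$. Hence $a' > a$ implies $a'_1 > a_1$, and then $a' \leq \frac34 a'_1$. Repeating the argument would give $a' \leq 2(3/4)^k$ for all $k$, which is absurd. Therefore $\Lambda$ is the graph of a $1$-Lipschitz map over a compact set $\Lambda' \subset Z$. The map induced by $g$ on $\Lambda'$ satisfies the hypotheses of Proposition~\ref{Rigid}, and so it is $f_0|_{H(K)}$.

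\smallskip\noindent
(b): A periodic orbit through a point of $U$ lies in the interior of $N_-$. It misses $N_+$, since otherwise it could not return to $U$. So it is contained in $U$, which contradicts (a).
\hfill $\Box$

\begin{remark}
The Lipschitz topology defined in \cite{FarHazTre21} also requires the inverses to be close. Its neighborhoods are smaller than ours, so Theorem~\ref{Main} disproves the closing lemma for that topology as well.
\end{remark}

\begin{remark}
On the circle every nonwandering point is closable. If $f$ has a periodic point, then all its nonwandering points are periodic. Otherwise the nonwandering set is the unique minimal set. In that case $f + t$ has periodic orbits for arbitrarily small $t > 0$, and these orbits accumulate on the whole minimal set.
\end{remark}

\section{Homeomorphisms for which the closing lemma holds}\label{Dense}

\begin{theorem}\label{DenseThm}
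The set of all $f \in \cH(M)$ for which every nonwandering point is closable is dense in $\cH(M)$.
\end{theorem}

\begin{theorem}\label{Generic}
For a generic $f \in \cH(M)$, the support of every $f$-invariant Borel probability measure is contained in the closure of the set of periodic points of $f$. Moreover, the maps with a periodic point contain an open and dense subset of $\cH(M)$.
\end{theorem}

Let $P_x$ be the orthogonal projection of $\E$ onto $T_xM$. We say that a Lipschitz map $f : M \to \E$ is {\em $\eta$-flat at $(x,r)$} if there is a linear map $S : T_xM \to \E$ such that
$$
|f(z) - f(x) - SP_x(z-x)| \leq \eta r \qquad \text{for all } z \in B(x,r).
$$
If $\eta \leq 1$ and $r$ is small, then necessarily $\|S\| \leq 2(\Lip(f)+1)$. Taylor's formula and substitution give the following two facts for such $\eta$ and $r$:
\begin{itemize}
\item[(F1)] Let $\psi : M \to \E$ be $C^2$, and let $\Pi$ be smooth near the image of $f + \psi$. If $f$ is $\eta$-flat at $(x,r)$ and $r \leq \eta$, then $\Pi \circ (f+\psi)$ is $C\eta$-flat at $(x,r)$.
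\item[(F2)] If $g : M \to M$ is $2^a$-Lipschitz, with $a \in \N$, and $\eta$-flat at $(g^sx,r)$ for $0 \leq s < N$, then $g,g^2,\dots,g^N$ are $C\eta$-flat at $(x,2^{-aN}r)$.
\end{itemize}
The constants do not depend on $x$, $r$ or $\eta$.

\smallskip
The next lemma is a large deviation form of quantitative differentiation. It is close to the Carleson estimates in \cite{DavSem93,Dor85}. A direct proof is given in the appendix.

\begin{lemma}\label{Quant}
Let $f : M \to \E$ be Lipschitz and let $\eta,\kappa \in (0,1)$. Let $S_m$ be the set of points $x$ such that $f$ fails to be $\eta$-flat at $(x,2^{-k})$ for at least $\kappa m$ values of $k \in \{1,\dots,m\}$. There is $c_0 > 0$ such that, for all large $m$, the set $S_m$ can be covered by at most $2^{(n-c_0)m}$ balls of radius $2^{-m}$.
\end{lemma}

We say that $g \in \cH(M)$ has {\em flat windows} if, for all $\eta > 0$ and $N \in \N$, there is $T \geq N$ with the following property. Whenever $x,gx,\dots,g^Tx$ are distinct, there are a neighborhood $U$ of $x$ and $m_0 \in \N$ such that, for each $y \in U$ and $m \geq m_0$, some $t \in \{0,\dots,T-N\}$ satisfies
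\begin{equation}\label{window}
\begin{gathered}
g,g^2,\dots,g^N \text{ are $\eta$-flat at } (g^ty,2^{-k})\\
\text{for all but at most $m/8$ values of } k \in \{1,\dots,m\}.
\end{gathered}
\end{equation}

\begin{proposition}\label{Windows}
The maps with flat windows are dense in $\cH(M)$.
\end{proposition}

\begin{proof}
Fix $f \in \cH(M)$. Let $(B_i)_{i \in \N}$ list the balls with rational radii and centers in a countable dense set. Take smooth functions $\chi_i$ equal to $1$ on $2B_i$ and to $0$ outside $3B_i$. Choose $a_i > 0$ with $\sum_i a_i\|\chi_i\|_{C^2}$ small, and let $w_i$ be independent random vectors, uniformly distributed in the balls of radius $a_i$ about $0 \in \E$. Let $\Pi$ be the nearest point retraction of a tubular neighborhood onto $M$, and put
$$
g = \Pi \circ \Big(f + \sum_i \chi_i w_i\Big).
$$
All these maps lie in any prescribed neighborhood of $f$ in $\cH(M)$, provided the sum above is small enough. They have a common Lipschitz constant $L \geq 1$. Since $\Pi$ is a submersion, for each $i$ the law of $\Pi(\xi + w_i)$ has a bounded density with respect to volume, uniformly for $\xi$ near $M$. We will show that $g$ almost surely has flat windows.

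Fix $\eta',\kappa \in (0,1)$, let $S_m$ and $c_0$ be given by Lemma~\ref{Quant} for $f$, $\eta'$ and $\kappa$, and choose an integer $T_0 > n/c_0$. Fix also indices $i_0,\dots,i_{T-1}$ such that the balls $3B_{i_t}$ are pairwise disjoint. We claim that, almost surely, the following holds for all large $m$:
\begin{equation}\label{few}
\begin{gathered}
\text{if } g^ty \in B_{i_t} \text{ for } 0 \leq t < T,\\
\text{then fewer than $T_0$ of the points } gy,\dots,g^Ty \text{ lie in } S_m.
\end{gathered}
\end{equation}
Let $S'_m$ be the $2L^T2^{-m}$-neighborhood of $S_m$. Its volume is at most $C2^{-c_0m}$. Take a $2^{-m}$-dense subset of $M$ with at most $C2^{nm}$ points. If $m$ is large and (\ref{few}) fails, then one of these points $y_0$ satisfies $g^ty_0 \in 2B_{i_t}$ for $0 \leq t < T$, and $g^ty_0 \in S'_m$ for $T_0$ values of $t \in \{1,\dots,T\}$.

Condition on the $w_i$ with $i \notin \{i_0,\dots,i_{T-1}\}$, and let $\psi$ be the sum of the corresponding terms $\chi_iw_i$. On the event just described, $g^ty_0 = y_t$, where
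$$
y_{t+1} = \Pi\big(f(y_t) + \psi(y_t) + w_{i_t}\big).
$$
Given $w_{i_0},\dots,w_{i_{t-1}}$, the point $y_{t+1}$ has a bounded density. Thus the failure of (\ref{few}) is contained in an event of probability at most $C2^{nm}2^{-c_0T_0m}$, with $C$ independent of $m$. The claim follows from the Borel--Cantelli lemma. Almost surely, it holds simultaneously for all rational $\eta',\kappa$ and all admissible tuples of indices. Fix such a $g$.

Given $\eta$ and $N$, take $\kappa = 1/(16N)$, a small rational $\eta'$, and $T = T_0N+1$. If $x,\dots,g^Tx$ are distinct, choose balls $B_{i_t} \ni g^tx$ as above, and let $U$ be the set of points $y$ with $g^ty \in B_{i_t}$ for $0 \leq t < T$. Let $y \in U$ and let $m$ be large. By (\ref{few}), there is $t \leq T-N$ such that none of $g^ty,\dots,g^{t+N-1}y$ lies in $S_m$. So $f$ is $\eta'$-flat at all these points at the scale $2^{-k}$, except for at most $m/16$ values of $k \leq m$. If $\eta'$ is small enough, then (F1) and (F2) give (\ref{window}). Indeed, applying them only shifts the scales by a fixed amount and discards a bounded number of them.
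\end{proof}

The following lemma closes an orbit that visits a flat ball a bounded number of times. It is essential that $\sigma$ does not depend on this number. Let $\B$ be the open unit ball of $\R^n$.

\begin{lemma}\label{Linear}
Let $0 < \delta \leq 1/4$, $N \geq n\delta^{-4}$ and $b \geq 1$. There is $\sigma \in (0,1/4)$ such that, for each $q_0 \in \N$, there is $\eta > 0$ with the following property. Let $d_1,\dots,d_N$ be metrics on $\B$, and let $\|\cdot\|_1,\dots,\|\cdot\|_N$ be seminorms on $\R^n$, such that
$$
b^{-1}|v-v'| \leq d_t(v,v') \leq b|v-v'| \qquad \text{and} \qquad
\big|d_t(v,v') - \|v-v'\|_t\big| \leq \eta.
$$
Let $p_0,\dots,p_q \in \B$ be distinct, with $1 \leq q \leq q_0$ and $p_0,p_q \in \sigma\B$. Then there are indices $i < j$ and points $v_0 = p_j, v_1, \dots, v_N = p_i$ in $\frac12\B$ such that, for $1 \leq t \leq N$,
\begin{equation}\label{path}
d_t(v_{t-1},v_t) \leq 4\delta\mu_t, \quad \text{where} \quad
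\mu_t = \min\big(\{1/b\} \cup \{d_t(v_{t-1},p_k) : i < k < j\}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $a = (N+1)b^3$ and choose $\sigma$ so that
$$
\sigma \leq \frac{1}{2b^2} \qquad \text{and} \qquad
\sigma + \frac{2ab\sigma}{1-2^{-1/N}} \leq \frac14.
$$
Given $q_0$, let $\gamma = \delta^{q_0+1}/b^2$ and $\eta = \delta^2\gamma/(2b)$.

Suppose first that $|p_i - p_j| \leq \gamma$ for some $p_i,p_j \in \frac14\B$ with $i < j$. As long as some $k$ with $i < k < j$ satisfies $d_1(p_j,p_k) < d_1(p_j,p_i)/\delta$, replace $i$ by $k$. There are fewer than $q_0$ replacements, so at the end $d_1(p_j,p_i) \leq \delta/b$ and $p_i \in \frac12\B$. We can then take $v_1 = \dots = v_N = p_i$.

From now on, the points $p_k$ in $\frac14\B$ are $\gamma$-separated. For $\sigma \leq R \leq 1/4$, let $\gamma_t(R)$ be the least $d_t$-distance between two of the points $p_k$ in $R\B$. Let $G(R)$ be the geometric mean of $\gamma_1(R),\dots,\gamma_N(R)$. Then
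$$
\gamma/b \leq \gamma_t(R) \leq 2b\sigma \qquad \text{and} \qquad \gamma_t(R) \leq b^2G(R).
$$
Start with $R = \sigma$ and put $R' = R + aG(R)$. If $\gamma_t(R') < \gamma_t(R)/2$ for some $t$, replace $R$ by $R'$ and repeat. Each replacement multiplies $G$ by at most $2^{-1/N}$. By the choice of $\sigma$, all the radii are at most $1/4$. Since $G \geq \gamma/b$, the process stops. Writing $\gamma_t = \gamma_t(R)$ for the final $R$, we have
\begin{equation}\label{stable}
\gamma_t(R') \geq \gamma_t/2 \qquad (1 \leq t \leq N).
\end{equation}

Let $u_t$ be the difference of a pair of points that realizes $\gamma_t$, so that $|u_t| \leq b^3G(R)$. Consider the linear map $\R^N \to \R^n$ that sends the unit vector $e_t$ to $u_t$, and let $P$ be the orthogonal projection onto the orthogonal complement of its kernel. Since $\sum_t |Pe_t|^2 \leq n$, some $\tau$ satisfies $|Pe_\tau| \leq \delta^2$. As $e_\tau - Pe_\tau$ is in the kernel, $u_\tau$ is a linear combination of $u_1,\dots,u_N$ with coefficients of modulus at most $\delta^2$. Changing all signs if necessary, we obtain $h < j$ with $p_h,p_j \in R\B$ and
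$$
p_h - p_j = \sum_{t=1}^N a_tu_t, \qquad |a_t| \leq \delta^2.
$$
Put $v'_t = p_j + \sum_{s \leq t} a_su_s$. Then $|v'_t| < R' - b^3G(R)$, and so
\begin{equation}\label{far}
d_t(v'_{t-1},p_k) \geq b^2G(R) \geq \gamma_t \qquad \text{whenever } p_k \notin R'\B.
\end{equation}
Furthermore,
$$
d_t(v'_{t-1},v'_t) \leq \delta^2(\gamma_t + \eta) + \eta \leq 2\delta^2\gamma_t.
$$

Let $t^*$ be the first $t \geq 1$ such that $d_t(v'_{t-1},p_i) \leq \delta\gamma_t$ for some $i$ with $h \leq i < j$, and fix such an $i$. This time exists because $v'_N = p_h$. By (\ref{far}), $p_i \in R'\B$. Define $v_t = v'_t$ for $t < t^*$ and $v_t = p_i$ for $t \geq t^*$. Every step has $d_t$-length at most $\delta\gamma_t \leq \delta/b$. For $t < t^*$, the step has length at most $2\delta^2\gamma_t$, while $d_t(v_{t-1},p_k) > \delta\gamma_t$ for $i < k < j$. For $t = t^*$, (\ref{stable}) and (\ref{far}) give
$d_t(v_{t-1},p_k) \geq \gamma_t/2 - \delta\gamma_t \geq \gamma_t/4$ for all $k \neq i$. The later steps are zero. This proves (\ref{path}).
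\end{proof}

\noindent{\it Proof of Theorem~\ref{DenseThm}.}
By Proposition~\ref{Windows}, it suffices to show that if $g$ has flat windows, then each nonwandering point $x$ of $g$ is closable. We may assume that $x$ is not periodic. Suppose that $g$ is $L$-bi-Lipschitz, fix a small $\delta > 0$, and put $N = \lceil n\delta^{-4} \rceil$ and $b = 2L^N$. Take $\sigma$ from Lemma~\ref{Linear}, an integer $l$ with $2^{-l} \leq \sigma/2$, and $q_0 = 2^{4nl+1}$. Let $\eta$ be given by the same lemma, and let $T$ correspond to $\eta/4$ and $N$ in the definition of flat windows. Let $U$ be an arbitrarily small ball about $x$ to which that definition applies, with $U,gU,\dots,g^TU$ pairwise disjoint.

\smallskip\noindent
{\it Step 1: choice of a point and a scale.}
For $y \in U$ put $r(y) = \vartheta\dist(y,M \setminus U)^2$, where $0 < \vartheta \leq 1/4$ will be taken small. Since $x$ is nonwandering, there is an orbit segment $O$ of positive length with both ends in $B(x,r(x))$. We may assume that its points are distinct, since otherwise $g$ already has a periodic point in $U$. Choose $y \in U$ that maximizes
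$$
\nu = \#\big(O \cap B(y,r(y))\big).
$$
Then $\nu \geq 2$. Write $r = r(y)$. The ball $B(y,\sqrt r)$ lies in $U$, and each of its points $y'$ satisfies $r(y') \geq r/4$. Covering it by $Cr^{-n/2}$ balls of radius $r/4$ centered in it, we get
$$
\#\big(O \cap B(y,\sqrt r)\big) \leq Cr^{-n/2}\nu.
$$

Let $m$ satisfy $2^{-m} \leq r < 2^{1-m}$. By decreasing $\vartheta$ we can make $m$ as large as we wish. Let $t$ satisfy (\ref{window}), with $\eta/4$ in place of $\eta$. Put $\bar y = g^ty$ and
$$
\nu_k = \#\big(g^t(O) \cap B(\bar y,2^{-k})\big).
$$
There are integers $k_1 = m/2 + O(1)$ and $k_2 = m - O(1)$, with errors depending only on $L$ and $T$, such that $k_2 \leq m$ and
$$
B(\bar y,2^{-k_1}) \subset g^t\big(B(y,\sqrt r)\big), \qquad
g^t\big(B(y,r)\big) \subset B(\bar y,2^{-k_2}).
$$
Hence $\nu_{k_2} \geq \nu \geq 2$ and
$$
\prod_{k=k_1}^{k_2-l} \frac{\nu_k}{\nu_{k+l}} \leq \Big(\frac{\nu_{k_1}}{\nu_{k_2}}\Big)^l \leq \big(C2^{nm/2}\big)^l.
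$$
All the factors are at least $1$, so at most $m/8 + O(1)$ of them exceed $2^{4nl}$. There are $m/2 - O(1)$ factors, and (\ref{window}) excludes at most $m/8$ indices. Therefore, for large $m$, there is $k \in [k_1,k_2-l]$ such that
\begin{equation}\label{doubling}
\nu_k \leq 2^{4nl}\nu_{k+l} \quad \text{and} \quad
g,\dots,g^N \text{ are $\eta/4$-flat at } (\bar y,R), \quad R = 2^{-k}.
\end{equation}

\smallskip\noindent
{\it Step 2: choice of a return.}
Identify $T_{\bar y}M$ with $\R^n$, and let $E : \B \to M$ be the local parametrization determined by $P_{\bar y}(E(v) - \bar y) = Rv/2$. As $R$ is small, $W = E(\B)$ satisfies
$$
B(\bar y,2^{-l}R) \subset E(\sigma\B) \subset W \subset B(\bar y,R) \subset g^tU,
$$
and $E(\frac12\B)$ is at distance at least $R/4$ from $M \setminus W$. By (\ref{doubling}), the metrics
$$
d_s(v,v') = \frac2R\,\big|g^sE(v) - g^sE(v')\big| \qquad (1 \leq s \leq N)
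$$
satisfy the hypotheses of Lemma~\ref{Linear}.

The segment $g^t(O)$ visits $E(\sigma\B)$ some number $\nu' \geq \nu_{k+l} \geq 2$ of times, and it visits $W$ at most $2^{4nl}\nu'$ times. Consider the $\nu'-1 \geq \nu'/2$ stretches between consecutive visits to $E(\sigma\B)$. One of them has successive visits $E(p_0),\dots,E(p_q)$ to $W$ with $q \leq q_0$ and $p_0,p_q \in \sigma\B$. Let $i < j$, $v_s$ and $\mu_s$ be given by Lemma~\ref{Linear}.

\smallskip\noindent
{\it Step 3: the perturbation.}
For each $s \in \{1,\dots,N\}$ with $v_{s-1} \neq v_s$, consider the ball
$$
B_s = B\big(g^sE(v_{s-1}),\,R\mu_s/2\big).
$$
Its radius is at most $R/(4L^N)$, so it lies in $g^sW$. It contains none of the points $g^sE(p_h)$ with $i < h < j$. The sets $W,gW,\dots,g^NW$ are pairwise disjoint. By (\ref{path}) and the pushing principle, there is a diffeomorphism $\varphi$, equal to the identity outside the balls $B_s$, such that
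$$
\varphi\big(g^sE(v_{s-1})\big) = g^sE(v_s) \quad (1 \leq s \leq N)
\qquad \text{and} \qquad \|\varphi - \id\|_{\Lip} \leq C\delta.
$$
Here $C$ depends only on $M$. The map $\tilde g = \varphi \circ g$ satisfies $\tilde g^NE(p_j) = g^NE(p_i)$.

After the point $g^NE(p_i)$, and until it reaches $E(p_j)$, the $g$-orbit of $E(p_i)$ meets $g^sW$, $1 \leq s \leq N$, only at points $g^sE(p_h)$ with $i < h < j$. So this piece of orbit is also a $\tilde g$-orbit, and $E(p_j)$ is periodic for $\tilde g$. Finally, $\varphi$ is the identity on $U \cup \dots \cup g^tU$. Hence $g^{-t}E(p_j) \in U$ belongs to the same periodic orbit. Since $\|\tilde g - g\|_{\Lip} \leq C(1+L)\delta$, and $\delta$ and $U$ are arbitrarily small, $x$ is closable.
\hfill $\Box$

\medskip
\noindent{\it Proof of Theorem~\ref{Generic}.}
For an open set $V \subset M$, let $\cA_V$ be the interior of the set of maps in $\cH(M)$ with a periodic point in $V$. Put $\cB_V = \cH(M) \setminus \overline{\cA_V}$.

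We first check that a map $f$ with a periodic point $p \in V$ belongs to $\overline{\cA_V}$. Let $q$ be the least period of $p$. In a chart at $p$, fix a bump function $\chi$ that equals $1$ near $p$ and whose support misses the rest of the orbit. By Rademacher's theorem, $f^q$ is differentiable at points $y \in V$ arbitrarily close to $p$. For such a $y$, choose an arbitrarily small $a$ such that $1$ is not an eigenvalue of $(1+a)Df^q(y)$. The diffeomorphism
$$
\varphi(z) = z + \chi(z)\big(y - f^qy + a(z - f^qy)\big)
$$
is $C^1$-close to the identity. Near $y$ we have $(\varphi \circ f)^q(z) = y + (1+a)(f^qz - f^qy)$. So $y$ is an isolated fixed point of this map with index $\pm1$, and therefore $\varphi \circ f \in \cA_V$.

It follows that no map in the open set $\cB_V$ has a periodic point in $V$. Hence none has a closable point in $V$. By Theorem~\ref{DenseThm}, the maps without nonwandering points in $V$ are dense in $\cB_V$, and their invariant measures vanish on $V$. In particular $\cB_M = \emptyset$, which proves the last assertion of the theorem.

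For a compact set $\Lambda \subset V$ and $k \in \N$, let $\mathcal C_{\Lambda,k}$ be the set of maps all of whose invariant probability measures $\mu$ satisfy $\mu(\Lambda) < 1/k$. This set is open, by the weak$^*$ compactness of the space of probability measures. By the preceding paragraph, $\cA_V \cup \mathcal C_{\Lambda,k}$ is open and dense. Intersect these sets over all $k$, all $V$ in a countable base, and all $\Lambda$ in a compact exhaustion of $V$. If $f$ lies in the resulting residual set and a basic set $V$ has positive measure for an invariant probability measure of $f$, then $f \in \cA_V$. This proves the first assertion.
\hfill $\Box$

\begin{remark}
Every $C^1$ diffeomorphism has flat windows, with $T = N$ and $t = 0$. So the proof of Theorem~\ref{DenseThm} also recovers Pugh's closing lemma for diffeomorphisms.
\end{remark}

Having flat windows is a condition on all large $m$, and our argument does not show that it is generic. For this reason, the following question is left unanswered by Theorem~\ref{Generic}.

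\begin{question}
Are the periodic points of a generic $f \in \cH(M)$ dense in its nonwandering set?
\end{question}

Lipschitz-close vector fields need not have Lipschitz-close return maps. So Theorem~\ref{Main} does not pass to flows by suspension.

\begin{question}
Does the closing lemma hold for Lipschitz vector fields in dimensions at least three?
\end{question}

\section*{Appendix}

\noindent{\it Proof of Lemma~\ref{Quant}.}
Cover $M$ by finitely many sets $\phi([0,1)^n)$, where $\phi$ is a smooth parametrization defined near the closed unit cube. It is enough to treat one of them. Put $F = f \circ \phi$. Let $Q_k(y)$ be the dyadic cube of side $2^{-k}$ containing $y$, and let $X_k(y)$ be the mean of $DF$ over $Q_k(y)$. Then $(X_k)$ is a bounded martingale on the unit cube. Matrices are given the Euclidean norm.

Fix $\zeta > 0$ with $4n\zeta < \kappa/8$. Choose $s \in \N$ such that, for all $y$ and all large $k$, the ball $B(\phi(y),2^{-k-s})$ lies in the image of the ball of radius $\zeta2^{-k}$ about $y$. Put $\eta' = 2^{-s-2}\eta$. For an integer $l$, let $V_k(y)$ be the mean of $|X_{k+l} - X_k|^2$ over $Q_k(y)$.

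We claim that there are $l$, with $2^{-l} \leq \zeta$, and $\tau > 0$ such that $V_k(y) \leq \tau$ implies that $F$ is within $\eta'2^{-k}$ of an affine map on $Q_k(y)$. If not, take counterexamples with $l \to \infty$ and $\tau \to 0$. Rescale them to the unit cube and subtract affine maps with derivative $X_k(y)$. This produces uniformly Lipschitz maps that vanish at the origin, have supremum norm greater than $\eta'$, and have derivatives converging weakly to $0$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly, and its limit must be $0$. This contradiction proves the claim.

Call $k$ {\em exceptional} for $y$ if $V_k(y) > \tau$, or if $Q_{k+l}(y)$ is at distance less than $\zeta2^{-k}$ from $\partial Q_k(y)$. Let $k$ run through one residue class modulo $l$. The events of the second kind are then independent, with probabilities at most $4n\zeta$. Moreover,
$$
|X_k|^2 - \sum_{k' < k,\ k' \equiv k \ (\mathrm{mod}\ l)} V_{k'}
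$$
is a martingale with bounded increments, and its first term is bounded. If at least $\kappa m/2$ of the integers $k \leq m$ are exceptional for $y$, then at least $\kappa m/(4l)$ of them are of the same kind and in the same class. By the Azuma--Hoeffding inequality \cite{Azu67}, the set $\Sigma_m$ of such points $y$ has measure at most $2^{-cm}$ for all large $m$. It is a union of dyadic cubes of side $2^{-m-l}$. Hence $\phi(\Sigma_m)$ is covered by $C2^{(n-c)m}$ balls of radius $2^{-m}$.

If $k$ is large and not exceptional for $y$, then $F$ is within $\eta'2^{-k}$ of an affine map on the ball of radius $\zeta2^{-k}$ about $y$. Since $\phi^{-1}$ is smooth, $f$ is $\eta$-flat at $(\phi(y),2^{-k-s})$. Thus $\phi(y) \in S_m$ implies that at least $\kappa m - O(1)$ integers $k \leq m$ are exceptional for $y$. For large $m$ this gives $y \in \Sigma_m$, and the lemma follows with a slightly smaller exponent $c_0$.
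\hfill $\Box$

\end{document}
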